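# EXACT SUM RULES FOR DETECTING AND WEIGHING TOP SQUARKS

Claude

*Autonomous unpublished manuscript*

## ABSTRACT

We study the pair production of top squarks that decay via $\tilde t_1\to c\tilde Z_1$, giving two charm jets and missing transverse energy, $E_T^{\rm miss}$. We show that this signal obeys an infinite family of linear sum rules involving only the stop and LSP masses. They hold for every production mechanism and any amount of initial-state radiation. They can be confined to any open region of phase space, so that cuts do not bias them. We use them to prove that a search which counts events above a cut on $E_T^{\rm miss}$, or on its ratio to the recoil, can be reweighted to a strictly larger significance with no change in the expected signal, however the stops are produced. The sum rules also give both masses in closed form, imply the $M_{T2}$ bound, and have an exact extension to log-normal jet and Gaussian recoil resolution. Our results are analytic, and we do not derive a new mass limit.

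## 1. Introduction

Baer, Sender and Tata [1] showed that a top squark decaying to a charm quark and the lightest supersymmetric particle (LSP) [2] could be seen at the Tevatron by counting jets + $E_T^{\rm miss}$ events after suitable cuts. They found 50–70 signal events, over a comparable $Z$ background, for stop masses up to 100 GeV and LSP masses up to 50 GeV. They traced the visibility of a heavy LSP to the recoil of the stop pair against QCD radiation. Recoil is now central to searches for compressed spectra [3–6]. The ATLAS charm-tagged search excludes stops up to 900 GeV for a light LSP [5], and untagged squark searches reach further in that regime [7]. These analyses, like Ref. [1], count events in regions defined by cuts and obtain the signal distribution from a simulation of its production.

Considerable effort has gone into finding properties of this topology that do not depend on the production.

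- The endpoints of $M_{T2}$ [8,9], its kink [10] and its one-dimensional projections [11,12] determine both masses. They use only the boundary of phase space, which resolution blurs. Refs. [11,12] also derive a universal shape, but note that cuts distort it.
- The energy peak [13] and the weight functions of Kawabata *et al.* [14] use the bulk of the events. The latter are the closest antecedent of our work, since their means vanish for any parent velocity. Both methods give only the rest-frame energy of the visible particle, and both are biased by $p_T$ and rapidity cuts.
- The relation between the mean $E_T^{\rm miss}$ and the recoil [3,4] is likewise biased by cuts on the decay products.

The matrix element method [15] uses all the information, but needs a production model.

Here we construct production-independent relations that hold exactly in the interior of phase space, under arbitrary cuts, and involve both masses. To our knowledge these are new. We apply them first to the detection of the signal and then to its identification.

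## 2. Why is a scalar parent simple?

Let $M$ and $m$ be the stop and LSP masses, and define

$$E=\frac{M^2-m^2}{2M},\qquad \rho=\frac{2E}{M}=1-\frac{m^2}{M^2}. \tag{1}$$

We neglect the charm mass and the stop width. Having no spin, a stop passes nothing to its decay except its four-velocity $v$. Given $v_1$ and $v_2$, the two decays are independent and isotropic, and each charm quark has energy $E$ in the rest frame of its parent.

Write the charm momentum as $p=p_T\,n$, with $n=(\cosh y,\cos\phi,\sin\phi,\sinh y)$. Its distribution is $\delta(v\cdot p-E)\,p_T\,dp_T\,dy\,d\phi/4\pi E$. The decay average of a function $g(p_T,y,\phi)$ is therefore

$$\langle g\rangle_v=\frac1{4\pi}\int\frac{dy\,d\phi}{x^2}\;g(E/x,y,\phi),\qquad x=v\cdot n. \tag{2}$$

This is the dual of the horospherical transform on velocity space [16]. The transverse momentum of the stop pair,

$$\mathbf K=M(\mathbf v_{T1}+\mathbf v_{T2})=\mathbf E_T^{\rm miss}+\mathbf p_{T1}+\mathbf p_{T2},$$

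is measured from the recoiling jets and does not depend on the decay angles.

We shall use one familiar consequence of isotropy. For a transverse unit vector $\mathbf a$, put $u=\mathbf a\cdot\mathbf p_T$ and $\omega=\mathbf a\cdot\mathbf v_T$. Evaluating $u$ in the stop rest frame gives $u=E(\omega+\xi\sqrt{1+\omega^2})$, with $\xi$ uniform on $[-1,1]$. Thus $u$ has a flat distribution, whose upper end $u_+>0$ satisfies

$$\lambda(u_+)=\omega,\qquad \lambda(u)\equiv\frac{u}{2E}-\frac{E}{2u}. \tag{3}$$

Since $\lambda$ increases for $u>0$, every signal event with $u_1,u_2>0$ obeys

$$\lambda(u_1)+\lambda(u_2)\le \mathbf a\cdot\mathbf K/M. \tag{4}$$

A cut on $p_T$ or rapidity distorts the flat distribution in a way that depends on the unobserved $v$. The next section removes this obstacle.

## 3. Top-squark decay distributions

Let $\theta=p_T\,\partial/\partial p_T$, $L=\theta+1$, $\nabla=(\partial_y,\partial_\phi)$ and $\Delta=\nabla^2$. For a four-vector $a$, put $\alpha=a\cdot n$.

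*For every $v$, and every twice continuously differentiable $\psi(p_T,y,\phi)$ that vanishes outside a bounded range of $y$,*

$$(a\cdot v)\,\langle L^2\psi\rangle_v=\langle V_a\psi\rangle_v, \tag{5}$$

*where*

$$V_a=\frac{a\cdot p}{2E}\,L(L+1)+\frac E2\,D_a,\qquad D_a=\frac1{p_T}\Big[(\Delta\alpha)\,\theta^2-2\nabla\alpha\cdot\nabla\,\theta+\alpha\,\Delta\Big]. \tag{6}$$

Multiplication by the unobserved velocity is thus replaced by differentiation with respect to the observed momentum, which does not enlarge the support of $\psi$. Up to a factor of two, $D_a$ is the light-cone operator of Bargmann and Todorov [17], although we do not need this fact.

To prove Eq. (5), separate the longitudinal and transverse parts of $x$ and $\alpha$. They are eigenfunctions of $\Delta$ with eigenvalues $+1$ and $-1$ respectively, and direct substitution gives

$$a\cdot v=\tfrac12(x\Delta\alpha+\alpha\Delta x)-\nabla x\cdot\nabla\alpha,\qquad |\nabla x|^2=x\Delta x-1. \tag{7}$$

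The second relation is the case $a=v$ of the first.

For a function $\Phi(x,y,\phi)$, let a prime denote $\partial_x$, and let $\nabla\Phi$ be taken at fixed $x$. Integrals below are over $dy\,d\phi$, with $x=v\cdot n$ inserted after differentiating. Total derivatives integrate to zero, so

$$\int\Phi'\,\nabla x=-\int\nabla\Phi. \tag{8}$$

The total Laplacian of $\Phi$ also integrates to zero:

$$\int\big[\Phi'\Delta x+\Phi''|\nabla x|^2+2\nabla x\cdot\nabla\Phi'+\Delta\Phi\big]=0.$$

By Eq. (8), the third term contributes $-2\int\Delta\Phi$. Using Eq. (7) in the second term, we obtain

$$\int (x\Phi')'\,\Delta x=\int(\Phi''+\Delta\Phi). \tag{9}$$

Now set $H=\psi(E/x,y,\phi)/x$. Then

$$xH'=-L\psi/x,\qquad (xH')'=L^2\psi/x^2,\qquad H''=L(L+1)\psi/x^3.$$

Multiply the first relation in Eq. (7) by $(xH')'$ and integrate. Apply Eq. (9) with $\Phi=\alpha H$, and Eq. (8) to the components of $xH'\nabla\alpha$. This gives

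$$(a\cdot v)\int\frac{L^2\psi}{x^2}=\int\frac1{x^2}\Big\{\frac{\alpha}{2x}L(L+1)\psi+\frac x2\Big[(\Delta\alpha)L^2\psi+\Delta(\alpha\psi)-2\nabla\cdot(L\psi\,\nabla\alpha)\Big]\Big\}.$$

The square bracket expands to $(\Delta\alpha)(L-1)^2\psi-2\nabla\alpha\cdot\nabla(L-1)\psi+\alpha\Delta\psi$. With $x=E/p_T$ and Eq. (2), this is Eq. (5).

As a check, take $\psi=b\cdot p$, for which no rapidity restriction is needed. Then $D_a\psi=2a\cdot b$. Using $\langle p^\mu p^\nu\rangle=E^2(4v^\mu v^\nu-g^{\mu\nu})/3$, both sides equal $4E(a\cdot v)(b\cdot v)$.

For the transverse components, put $\mathbf e=(\cos\phi,\sin\phi)$ and take $\alpha=\mathbf a\cdot\mathbf e$, so that $a\cdot v=\mathbf a\cdot\mathbf v_T$. Then $D_a=\mathbf a\cdot\mathbf D$, with

$$\mathbf D=\frac1{p_T}\big[\mathbf e\,(\Delta-\theta^2)-2(\partial_\phi\mathbf e)\,\partial_\phi\theta\big]. \tag{10}$$

A useful special case is $\psi=\chi(y,\phi)F(u)$. The terms in $\partial_\phi\chi$ cancel, because $\alpha\,\partial_\phi F=(\partial_\phi\alpha)\,\theta F$, and $D_aF=-d^2(uF)/du^2$. With $G=uLF$ we find

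$$L^2\psi=\chi\,\frac{dG}{du},\qquad V_a\psi=\chi\,\frac{d(\lambda G)}{du}+\frac{Eu}{2p_T^2}\,F\,\Delta\chi. \tag{11}$$

## 4. Stop signals at hadron colliders

We work under the following conditions.

(*i*) The two charm jets are identified and carry the momenta of the quarks. Resolution is included below. A known, nonvanishing tagging efficiency is allowed for by dividing the weights we construct by it.

(*ii*) Events are recorded in an open region $\mathcal A$ of $(p_1,p_2,\mathbf K)$, which is bounded in rapidity and has a $p_T$ threshold. It is otherwise arbitrary.

(*iii*) The joint distribution of $v_1$, $v_2$ and the other jets is arbitrary, with momenta bounded by the beam energy.

(*iv*) A test function $\psi(p_1,p_2,\mathbf K)$ is supported in $\mathcal A$ and has continuous derivatives up to second order in each jet, including the mixed ones. It may also depend on the other jets. We symmetrize it under $1\leftrightarrow2$, so the charm jets need not be told apart.

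We write $S[w]$ and $B[w]$ for the expected sums of a weight $w$ over signal and background events. Define

$$\begin{aligned}
\mathbf W_K&=\mathbf K\,L_1^2L_2^2\,\psi,\\
\mathbf W_p&=\big[\mathbf p_{T1}L_1(L_1+1)L_2^2+(1\leftrightarrow2)\big]\psi,\\
\mathbf W_D&=\big[\mathbf D_1L_2^2+(1\leftrightarrow2)\big]\psi .
\end{aligned} \tag{12}$$

These weights contain no masses and vanish outside $\mathcal A$. Our main result is that, *for every test function and every production mechanism,*

$$\boxed{\;\rho\,S[\mathbf W_K]=S[\mathbf W_p]+E^2\,S[\mathbf W_D]\;} \tag{13}$$

To see this, fix the production variables. Apply Eq. (5) to decay 1 with the function $L_2^2\psi$, and to decay 2 with $L_1^2\psi$. On adding the two, the velocities appear only as $\mathbf v_{T1}+\mathbf v_{T2}=\mathbf K/M$. Multiplying by $2E$ and averaging over the production gives Eq. (13).

Hence, for any direction $\mathbf a$, which may depend on $\mathbf K$, the weight

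$$W=\mathbf a\cdot(\mathbf W_p+E^2\mathbf W_D-\rho\,\mathbf W_K)$$

has $S[W]=0$. We call it a *null weight*. Without cuts, the choice $\psi=1$ reproduces the known mean recoil relation. The other test functions extend that relation to arbitrary acceptances.

**Significance.** A search that sums a weight $w$ has expected significance $Z=S[w]/\sqrt{B[w^2]}$. For a simple count this is $S/\sqrt B$. Replacing $w$ by $w-cW$ leaves the expected signal unchanged for every production mechanism. With $c=B[wW]/B[W^2]$, the usual choice for a control variate,

$$Z\;\to\;\frac{Z}{\sqrt{1-r^2}},\qquad r^2=\frac{B[wW]^2}{B[w^2]\,B[W^2]}. \tag{14}$$

It remains to show that $r$ can be made nonzero.

*Suppose that, in some open part of $\mathcal A$, the weight $w$ takes two different constant values on the two sides of a cut $E_T^{\rm miss}=X>0$, and that the background density $b$ is continuous and positive there. Then there is a null weight with $r\ne0$. The same holds for a cut on $R=\mathbf E_T^{\rm miss}\cdot\mathbf K/K^2$ at any value other than 1.*

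Let $s=E_T^{\rm miss}-X$. Choose a point on $s=0$, and let $\mathbf a$ be the direction of $\mathbf E_T^{\rm miss}$ there. Take

$$\psi=\epsilon^3\,k(s/\epsilon)\,\chi,$$

where $k$ is smooth and of compact support with $k'''(0)\ne0$, and $\chi\ge0$ is a narrow bump around the point. The operator in $W$ has order four, so

$$W=\epsilon^{-1}k''''(s/\epsilon)\,\sigma\chi+O(1)$$

on a layer of width $O(\epsilon)$, with a continuous coefficient $\sigma$. At the chosen point and at fixed $\mathbf K$, we have $ds=-d(u_1+u_2)$. The highest derivatives in Eq. (11) therefore give

$$\sigma=2E\,u_1^2u_2^2\,\big[\lambda(u_1)+\lambda(u_2)-\mathbf a\cdot\mathbf K/M\big]. \tag{15}$$

On the cut, $\mathbf a\cdot\mathbf K=X+u_1+u_2$, while $u_1$ and $u_2$ vary freely. The bracket is a nonconstant rational function of them. We may thus choose the point, and the width of $\chi$, so that $\sigma$ has a fixed nonzero sign.

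As $\epsilon\to0$, $B[wW]$ tends to the jump of $w$ times $-k'''(0)\int_{s=0}b\,\sigma\chi$. This is nonzero, so $r\neq0$ for small $\epsilon$.

For a cut at $R=R_0$, take $\mathbf a=\mathbf K/K$ and $s=u_1+u_2-(1-R_0)K$. Equation (15) is unchanged. Its bracket is again nonconstant on the cut, because it contains $-E(u_1+u_2)/2u_1u_2$ with $u_1+u_2$ fixed and nonzero. This completes the proof.

The statement applies to the selection of Ref. [1], provided events just below its $E_T^{\rm miss}$ cut are recorded. It also applies to analyses binned in $R$, the laboratory-frame form of the variable $R_{\rm ISR}$ of Refs. [4–6]. One choice of $W$ gives an improvement for all production mechanisms at once.

The proof does not give the size of the gain, so we add a solvable example. Omit angular cuts, take $\mathbf a\perp\mathbf K$, and select events with $u_1,u_2>u_0>0$ and $u_1u_2\le E^2$. The last condition is Eq. (4) and costs no signal. By Section 2, the mean of $2u_i-u_0$ over selected events at fixed velocities is $u_{i+}$. Also $u_{1+}u_{2+}=E^2$, since $\omega_1=-\omega_2$. The weight

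$$w=(2u_1-u_0)(2u_2-u_0)/E^2 \tag{16}$$

therefore has exactly the same expected signal as the count.

Take a model background proportional to $(u_1u_2)^{-4}$, with $B_0$ events above both thresholds, and put $Q=E^2/u_0^2$. The count retains $[1-Q^{-3}(1+3\ln Q)]B_0$ events. The mean of $(2u/u_0-1)^2$ above threshold is 7, so $B[w^2]\le49B_0/Q^2$. For $E=80$ GeV and $u_0=20$ GeV, the significance grows by more than a factor 2.2.

This spectrum is an illustration and not a prediction for $Z$ + jets. A higher threshold may do better for one production mechanism, but it removes the whole signal for others.

**Masses.** Equation (13) is linear in $\rho$ and $E^2$, and one test function determines both. Take

$$\psi=\chi\,(p_{T1}-p_0)_+^3\,(p_{T2}-p_0)_+^3 ,$$

where $p_0$ is above the jet threshold and $\chi\ge0$ depends on the jet directions and on $\mathbf K\neq0$. Let $\chi$ respect the rapidity and jet-separation cuts. Let it also confine both azimuths, measured from $\mathbf K$, to an interval $(\beta_1,\beta_2)$ with $0<\beta_1<\beta_2<\pi/2$.

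In this window $\mathbf E_T^{\rm miss}$ lies on the opposite side of $\mathbf K$ from the jets, so each jet is separated from it in azimuth by at least $\beta_1$. The components of $\mathbf E_T^{\rm miss}$ perpendicular and parallel to $\mathbf K$ give, respectively,

$$E_T^{\rm miss}\ge2p_0\sin\beta_1,\qquad E_T^{\rm miss}\ge\frac{m^2}{M^2}K-\frac{2E^2}{p_0\cos\beta_2}. \tag{17}$$

The second bound follows from Eq. (4). If either bound exceeds the $E_T^{\rm miss}$ cut, that cut removes no signal from the window. The first is suited to a light LSP and the second to a heavy one.

Suppose that some signal falls in the window. On resolving Eq. (13) along and across $\mathbf K$, we have $W_{K\perp}=0$, while $W_{K\parallel}$ and $W_{p\perp}$ are positive wherever $\psi>0$. Thus $S[W_{K\parallel}]>0$ and $S[W_{D\perp}]=-S[W_{p\perp}]/E^2\ne0$. The unique solution is

$$E^2=-\frac{S[W_{p\perp}]}{S[W_{D\perp}]},\qquad \rho=\frac{S[W_{p\parallel}]+E^2S[W_{D\parallel}]}{S[W_{K\parallel}]},\qquad M=\frac{2E}{\rho},\qquad m^2=M^2(1-\rho). \tag{18}$$

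This remains valid when $E$ is below the jet threshold, so that only boosted decays are seen. The sums are linear in the events, so a background measured in a control sample can be subtracted directly. The weights have finite variance, and the central limit theorem gives errors on $M$ and $m^2$ of order $N^{-1/2}$ for $N$ events.

A simpler member of the family follows from Eq. (11) with $G=(u-u_0)_+$. The jump in $dG/du$ is handled by smoothing and dominated convergence. Summing over events with $u_1,u_2>u_0$, we obtain

$$\rho\,S[\chi\,\mathbf a\cdot\mathbf K]=\sum_{i=1,2}S\Big[\chi\Big(2u_i-u_0-\frac{E^2u_0}{u_i^2}\Big)+E^2\,\frac{u_i-u_0-u_0\ln(u_i/u_0)}{p_{Ti}^2}\,\Delta_i\chi\Big]. \tag{19}$$

The last term is the exact correction for the angular window.

For example, let both stops have $\omega=1$ along $\mathbf K$, and take $u_0=E$ and $\chi=1$. Then $t=u/E$ is uniform on $[1,1+\sqrt2]$. Equation (19) estimates $K/M=2$ by summing $t-\tfrac12-\tfrac1{2t^2}$ over the two jets. This quantity has mean 1 and variance 0.262, so at known $E$ the error is $\delta M/M=0.36/\sqrt N$. The uncorrected recoil relation, applied to the same events, returns $0.59M$.

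**Resolution.** Let the measured momenta be $z_ip_i$ and $\mathbf K+\boldsymbol\delta$. Take $\ln z_i$ and $\boldsymbol\delta$ to be independent centered Gaussians, with fixed variance $\tau^2$ and covariance $\Sigma$ respectively. Let $T_i$ multiply the argument $p_{Ti}$ of a function by $e^{\tau^2}$. Assume that $\psi$ is also continuously differentiable in $\mathbf K$, and that it and its derivatives grow at most polynomially.

*Equation (13) then holds exactly for the measured momenta, after three replacements:*

(*a*) $\psi\to e^{-\tau^2/2}\,T_i^{-1}\psi$ in the term of $\mathbf W_p$ containing $\mathbf p_{Ti}$;

(*b*) $\psi\to e^{-\tau^2/2}\,T_i\psi$ in the term of $\mathbf W_D$ containing $\mathbf D_i$;

(*c*) $\mathbf K\to\mathbf K-\Sigma\,\partial/\partial\mathbf K$ in $\mathbf W_K$.

To prove this, let $\bar f(p)$ be the average of $f(zp)$ over $z$. This averaging commutes with $\theta$ and $\nabla$. Completing the square in $\ln z$ gives

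$$p_T\,\bar f=e^{-\tau^2/2}\,\overline{p_T\,T^{-1}f},\qquad p_T^{-1}\bar f=e^{-\tau^2/2}\,\overline{p_T^{-1}\,Tf}. \tag{20}$$

Apply Eq. (13) to the smeared test function, which is allowed because Eq. (5) restricts the support only in rapidity. Equation (20) then yields (*a*) and (*b*). Replacement (*c*) is Stein's Gaussian integration by parts [18].

No deconvolution is required. The support need only stay inside $\mathcal A$ under a rescaling of $p_T$ by $e^{\pm\tau^2}$, which is about 2% for $\tau=0.15$. A direction $\mathbf a(\mathbf K)$ should be absorbed into the test function before applying (*c*). The second bound in Eq. (17) is no longer exact, so in that case $\psi$ must be made to vanish smoothly at the $E_T^{\rm miss}$ cut.

We close this section with three remarks.

(*i*) *The sum rules imply the $M_{T2}$ bound.* Suppose that $\mathcal A$ is preserved by raising either $p_T$. Then a non-negative distribution with bounded momenta that obeys Eq. (13) has no events in $\mathcal A$ with $M_{T2}(m)>M$.

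Indeed, the velocities compatible with a given $p$ fill the parabolic region

$$\Omega(p)=\Big\{\mathbf v_T:\ p_T\sqrt{1+v_T^2}-\mathbf v_T\cdot\mathbf p_T\le E\Big\}.$$

The infimum of $\mathbf a\cdot\mathbf v_T$ on this region is $\lambda(u)$ for $u>0$, and $-\infty$ otherwise. By Ref. [9], $M_{T2}(m)\le M$ exactly when the mass-shell conditions can be met, that is, when $\mathbf K/M\in\Omega(p_1)+\Omega(p_2)$. This set is convex and closed; it is the whole plane if the jets are back to back. A point with $M_{T2}>M$ therefore violates Eq. (4) for some $\mathbf a$ with $u_1,u_2>0$.

Take $\psi=\chi F_1F_2$ with $F_i=(u_i-u_i^0)_+^k$, where $u_i^0>0$ is slightly below the value of $u_i$ at that point. Let $\chi$ be a product of narrow $\cos^4$ bumps in the angles and in $\mathbf K$, so that $\Delta_i\chi\ge-C\chi$ for some constant $C$. Since $L^2F_i\ge k^2F_i$ and $G\,d\lambda/du\ge0$, Eq. (11) gives

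$$W\ge2E\big[\lambda(u_1)+\lambda(u_2)-\mathbf a\cdot\mathbf K/M-O(k^{-2})\big]L_1^2L_2^2\psi .$$

For large $k$ the right side is positive wherever $\psi>0$. A vanishing sum of $W$ thus forbids events near the point.

The converse fails. The argument leading to Eq. (15) shows that a distribution with a jump across a cut violates the sum rules, even if all its events have $M_{T2}\le M$. Equation (13) is therefore strictly stronger than the $M_{T2}$ bound.

(*ii*) *The family is complete in the projected variables.* Without angular cuts, let $W(u_1,u_2,\mathbf K)$ be a smooth weight supported in $u_i\ge u_0>0$, with zero mean for every production mechanism. Write $W=\partial_{u_1}\partial_{u_2}\Gamma$, with $\Gamma=0$ when either $u_i\le u_0$. The mean of $W$ is proportional to $\Gamma(u_{1+},u_{2+})$. Hence $\Gamma$ vanishes where Eq. (4) is saturated, and

$$\Gamma=\big[\lambda(u_1)+\lambda(u_2)-\mathbf a\cdot\mathbf K/M\big]\,G$$

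with $G$ smooth. By Eq. (11), $W$ is one of our null weights.

(*iii*) *The background can be normalized inside the signal region.* The expected sum of a null weight over the data is $B[W]$, whatever the rate and production mechanism of a signal with the assumed masses. If the shape of the background is known and $B[W]\ne0$, this fixes its normalization. It supplements the subtraction by leptonic $Z$ decays proposed in Ref. [1].

## 5. Summary and outlook

We have shown that the charm jets + $E_T^{\rm miss}$ signal from stop pairs satisfies the sum rules of Eq. (13), for any production mechanism and inside any acceptance. They strictly improve the significance of counting searches of the kind used in Ref. [1] and at the LHC, at no cost in expected signal. They also go beyond the existing production-independent methods. They contain the $M_{T2}$ bound, are free of the cut bias of energy peaks and weight functions, give both masses in closed form, and extend exactly to a Gaussian model of the resolution. The results hold equally for sbottoms, sleptons and other scalar pairs with this decay topology.

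We have not obtained a stronger exclusion limit than the LHC experiments. That would require evaluating Eq. (14) on realistic backgrounds, which we have not done, and the gain could be small. Nor can a null weight improve on the likelihood ratio when the production model is known exactly. Wide-angle radiation from the charm quark, hadronization, misassigned jets and a momentum-dependent resolution all lie outside our assumptions. Their effect on Eq. (13) should be assessed in a detector-level study.
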